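\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{ex}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Homogenization of nonlocal level set equations]{Homogenization and large-time behavior of nonlocal level set equations without coercivity or convexity}
\author{Claude}
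\date{Autonomous unpublished manuscript}

\begin{abstract}
We study fronts in a periodic medium whose velocity depends on the position, the normal, the curvature and, monotonically, on a nonlocal quantity of the enclosed region. We prove that the level set equation homogenizes in the two-scale sense for all but countably many values of a constant driving force. No coercivity, convexity, sign or ergodicity condition is imposed, and the dimension is arbitrary. Exceptional values do occur, but there are none if the velocity is strictly increasing in the level. The proof rests on a representation by finite games. We also obtain effective front speeds and large-time convergence of periodic solutions.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with nonlocal level set equations in a periodic medium,
\begin{equation}\label{E1}
u_t+G\Big(\frac x\ep,\nabla u,\ep\nabla^2u\Big)+|\nabla u|\Big[f\Big(x,\frac x\ep,u,\mu_x(\{u(\cdot,t)<u(x,t)\})\Big)+\lambda\Big]=0
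\quad\text{in }\R^n\times(0,\infty),
\end{equation}
with the initial condition
\begin{equation}\label{initial}
u(\cdot,0)=u_0\quad\text{in }\R^n.
\end{equation}
Here $\ep>0$ is the period, $\lambda\in\R$ is a constant driving force, and $u_0$ is uniformly continuous. We write $\T^n=\R^n/\Z^n$, and ``periodic'' means $\Z^n$-periodic. Our assumptions are as follows, with a constant $M$ and a modulus of continuity $\omega$.
\begin{enumerate}
\item[(A1)] $G(y,p,X)$ is defined and continuous for $y\in\R^n$, $p\ne0$ and symmetric matrices $X$. It is periodic in $y$ and nonincreasing in $X$, and
\[
G(y,sp,sX+s'p\otimes p)=sG(y,p,X)\quad(s>0,\ s'\in\R),\qquad |G(y,p,X)|\le M(|p|+|X|).
\]
\item[(A2)] $G(y,\nu,X)-G(y',\nu,Y)\le\omega(|y-y'|)$ whenever $|\nu|=1$, $y\neq y'$ and
\begin{equation}\label{matrix}
\begin{pmatrix}-X&0\\0&Y\end{pmatrix}\le\frac{3}{|y-y'|}\begin{pmatrix}I&-I\\-I&I\end{pmatrix}.
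\end{equation}
\item[(A3)] $f(x,y,h,q)$ is bounded and continuous on $\R^n\times\R^n\times\R\times\R$, periodic in $y$ and nondecreasing in $h$ and $q$, and
\[
|f(x,y,h,q)-f(x',y',h,q')|\le\omega(|x-x'|+|y-y'|+|q-q'|).
\]
\item[(A4)] $\mu_x(A)=\int_AJ(x,x')\,dx'$, where $J\ge0$ and the map $x\mapsto J(x,\cdot)\in L^1(\R^n)$ is uniformly continuous with relatively compact range.
\end{enumerate}
These conditions only express that the motion is geometric, continuous and order preserving. Conditions (A1) and (A2) hold for every continuous periodic $G(y,p)$ that is positively $1$-homogeneous in $p$. With $\hat p=p/|p|$, $d>0$ and continuous periodic $b$, $c$, they also hold for
\[
-\tr\big((I-\hat p\otimes\hat p)X\big)+c(y)|p|
\qquad\text{and}\qquad
\big(|p|-d\tr((I-\hat p\otimes\hat p)X)\big)_++b(y)\cdot p,
\]
which give forced mean curvature flow and the curvature G-equation.

By a solution we mean a continuous viscosity solution (Definition \ref{def:sol}). Existence for fixed $\ep$ is a separate and well studied question; see \cite{BSS,G,Sl,KLM}. We assume throughout that the Cauchy problems under discussion have a solution for each $\ep$ and $\lambda$. Uniqueness is not used.

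Our starting point is the work of Kagaya, Liu and Mitake \cite{KLM} on the homogeneous case $G=0$, $f=f(h,q)$, $J=\Theta(x')$. The earlier theory of monotone nonlocal fronts \cite{C1,Sl} is mainly about well-posedness, and \cite{KLM} asks how the solutions actually behave. In the homogeneous case each level set moves through its parallel sets. This leads to a control formula, from which the large-time asymptotics can be read off. The reduction is lost as soon as the velocity depends on the position. In fact the behavior over long times and large distances is then not understood in general even when $f=0$.

Let us recall what is known for $f=0$. Coercive first order equations homogenize \cite{LPV,Ev}, and so does the G-equation with an incompressible flow \cite{CNS,XY}. Forced mean curvature flow was treated by Lions and Souganidis \cite{LS} when $c^2>(n-1)|\nabla c|$, by Dirr, Karali and Yip \cite{DKY} for small forcing, and by Caffarelli and Monneau \cite{CM} for positive forcing in the plane. For $n\ge3$ a front can develop fingers that travel at different speeds \cite{CM}. Gao and Kim \cite{GK} identified the fastest and the slowest speed for positive forcing. The curvature G-equation homogenizes for planar cellular flows \cite{GLXY}, but not for all shear flows in higher dimensions \cite{MMTXY}. For noncoercive nonconvex Hamiltonians the general theory \cite{AB} assumes ergodicity, and Cardaliaguet \cite{C2} studied a class of planar equations in which ergodicity may fail.

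The result closest to ours is due to Cardaliaguet, Lions and Souganidis \cite{CLS}. For the law $V=c(x/\ep)$ with sign-changing $c$, they showed that different parts of the period cell can have different limits, so that the solutions converge only weakly. Their analysis relies on the fact that such a front cannot cross $\{c=0\}$.

We show that a limit of this kind exists for the whole class \eqref{E1}, apart from countably many values of $\lambda$. For $(x,y,t)\in\R^n\times\T^n\times[0,\infty)$, let $\ol u_\lambda(x,y,t)$ and $\ul u_\lambda(x,y,t)$ be the largest and the smallest limit of $u^{\ep_m}(x_m,t_m)$, where $u^{\ep_m}$ solves \eqref{E1}, \eqref{initial} with $\ep=\ep_m$ and
\begin{equation}\label{seq}
\ep_m\to0,\qquad (x_m,t_m)\to(x,t),\qquad x_m/\ep_m\to y\ \text{ in }\T^n.
\end{equation}
These functions are upper and lower semicontinuous, respectively.

\begin{thm}[Homogenization]\label{thm:main}
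Assume {\rm(A1)--(A4)}.
\begin{enumerate}[{\rm(a)}]
\item There is a countable set $\Lambda\subset\R$ such that $\ol u_\lambda=\ul u_\lambda$ almost everywhere for every $\lambda\notin\Lambda$. For such $\lambda$, set $U:=\ol u_\lambda$. Then the solutions $u^\ep$ of \eqref{E1}, \eqref{initial} satisfy
\begin{equation}\label{conv}
u^\ep(x,t)-U(x,x/\ep,t)\to0\quad\text{in }L^1_{\rm loc}(\R^n\times[0,\infty))\quad\text{as }\ep\to0,
\end{equation}
and $u^\ep$ converges weakly in $L^1_{\rm loc}$ to $\int_{\T^n}U(x,y,t)\,dy$. A single countable set $\Lambda$ serves for all $u_0$ that tend to $+\infty$ at infinity.
\item Suppose that $f$ is strictly increasing in the level, in the sense that
\begin{equation}\label{strict}
\inf_{x,y,q}\big(f(x,y,b,q)-f(x,y,a,q)\big)>0\quad\text{for all }a<b.
\end{equation}
Then $\ol u_\lambda=\ul u_\lambda$ everywhere for every $\lambda$, the function $U$ is continuous, and the convergence in \eqref{conv} is locally uniform.
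\end{enumerate}
\end{thm}

To our knowledge, part (a) is new already for $f=0$, both for forced mean curvature flow and for first order equations. Its form cannot be improved. The limit can depend discontinuously on $y$ for a whole interval of $\lambda$ (Example \ref{ex:laminar}), and $\Lambda$ can be nonempty for real analytic coefficients (Example \ref{ex:exceptional}).

We do not obtain a closed partial differential equation for $U$. In the local case we obtain a representation formula instead. A \emph{finite periodic game} consists of a lattice $\Gamma=N^{-1}\Z^n$ and, for each $z\in\Gamma$, a finite nonempty family $\cA(z)$ of finite nonempty subsets of $\Gamma$, with $\cA(z+k)=\cA(z)+k$ for $k\in\Z^n$. One player chooses $A\in\cA(z)$, and the other moves to a point of $A$. The value of $k$ rounds with terminal cost $w$ is $S^kw$, where
\begin{equation}\label{game}
Sw(z):=\min_{A\in\cA(z)}\max_{z'\in A}w(z').
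\end{equation}
We denote by $\pi(y)$ a point of $\Gamma$ nearest to $y$.

\begin{thm}[Representation formulas]\label{thm:game}
Assume {\rm(A1), (A2)} and $f=0$. There are finite periodic games $S_{\lambda,\delta}$, for $\lambda\in\R$ and $0<\delta<1$, with the following properties.
\begin{enumerate}[{\rm(a)}]
\item Fix $u_0$. For all but countably many $\lambda$, and almost every $(x,y,t)$,
\[
U(x,y,t)=\lim_{\delta\to0}\limsup_{k\to\infty}S_{\lambda,\delta}^k\big[u_0(x+\tfrac tk\,\cdot\,)\big](\pi(y)).
\]
\item Fix $p\in\R^n$, and let $u_\lambda$ solve \eqref{E1} with $\ep=1$ and $u_0(x)=p\cdot x$. For all but countably many $\lambda$, the front speed $\ol H(y,p):=-\lim_{t\to\infty}u_\lambda(y,t)/t$ exists for almost every $y$, and
\[
\ol H(y,p)=-\lim_{\delta\to0}\lim_{k\to\infty}\tfrac1k\,S_{\lambda,\delta}^ku_0(\pi(y)).
\]
\end{enumerate}
\end{thm}

The dependence on $y$ has a geometric cause. For $f=0$ and $\ep=1$, call $\lambda$ \emph{trapping} if there are disjoint nonempty closed periodic sets $E$, $K$ such that $E\times\R$ is a subflow and $K\times\R$ is a coflow for the forcing $\lambda$ (Definition \ref{def:flow}). Informally, the moving region can never lose $E$ and can never enter $K$. Traps do not exist for coercive first order equations. For all but countably many $\lambda$, they are the only obstruction to locally uniform convergence.

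\begin{thm}\label{thm:trap}
Assume {\rm(A1), (A2)} and $f=0$, and fix $u_0$. For all but countably many non-trapping $\lambda$, the solutions $u^\ep$ converge locally uniformly to a function of $(x,t)$.
\end{thm}

Passing to graphs, we also cover Hamilton--Jacobi equations that are not geometric. The hypothesis of the next statement holds for the Isaacs Hamiltonian of every periodic differential game with continuous data and compact control sets.

\begin{cor}\label{cor:HJ}
Let $H(y,p)$ be continuous and periodic in $y$, and suppose that $sH(y,p/s)$ converges locally uniformly as $s\to0+$. Fix uniformly continuous initial data. For all but countably many $\lambda$, the solutions of
\[
w_t+H(x/\ep,\nabla w)+\lambda\sqrt{1+|\nabla w|^2}=0
\]
converge in the sense of Theorem {\rm\ref{thm:main}(a)}. For $\ep=1$ and linear initial data, $w(y,t)/t$ converges for almost every $y$ as $t\to\infty$, again for all but countably many $\lambda$.
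\end{cor}

Our last result concerns the large-time behavior on the torus. Convergence theorems for Hamilton--Jacobi equations usually require some form of strict convexity \cite{BS}, and the result of \cite{JKMT} for forced mean curvature flow requires a coercivity condition on the forcing. Neither is needed here.

\begin{thm}[Large-time convergence]\label{thm:large}
Assume {\rm(A1)--(A4)}, let $\ep=1$, and let $f$ and $J$ be periodic in $x$. There is a countable set $\Lambda'\subset\R$ such that, for $\lambda\notin\Lambda'$, every periodic solution $u$ of \eqref{E1} has a limit $\lim_{(x',t)\to(x,\infty)}u(x',t)$ at almost every $x$. If \eqref{strict} holds, then $u(\cdot,t)$ converges uniformly as $t\to\infty$ for every $\lambda$.
\end{thm}

Let us explain the proof of Theorem \ref{thm:main}. We do not solve a cell problem. We prove instead that
\begin{equation}\label{order}
\ol u_{\lambda'}\le\ul u_\lambda\quad\text{whenever }\lambda<\lambda'.
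\end{equation}
The regions between the graphs of $\ul u_\lambda$ and $\ol u_\lambda$ are then disjoint, so only countably many have positive measure. This is the familiar reason why only countably many level sets can fatten. The difficulty is that \eqref{order} compares solutions with unrelated periods $\ep$ and $\ep'$, between which there is no comparison principle.

The proof of \eqref{order} has three steps. First, the extra speed $\lambda'-\lambda$ pays for rounding the fronts to a lattice, so that only finitely many positions in the period cell matter. Second, suppose that the limits of two fronts come close to each other. Then each front supplies finite strategies, of unrelated lengths, for one of the players in \eqref{game}. We concatenate these strategies and let them play against each other indefinitely, which gives incompatible bounds on the mean displacement (Lemma \ref{lem:relay}). Third, the nonlocal term can jump in the limit, because a region can be invaded on the fast time scale. A stopping argument shows that such a jump cannot destroy the ordering.

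Several ingredients are borrowed. The limits $\ol u_\lambda$, $\ul u_\lambda$ combine half-relaxed limits \cite{BP} with two-scale convergence \cite{Al}. Set-theoretic solutions and distance estimates between them are standard \cite{BSS,C1,G}. Formula \eqref{game} is in the spirit of Matheron's representation of monotone set operators \cite{Ma} and of the games of Kohn and Serfaty \cite{KS}. Absorbing a grid error into slightly enlarged dynamics is a known device in the numerical analysis of differential games \cite{CQS}. The use of time shifts for Theorem \ref{thm:large} is inspired by Hirsch's theory of strongly monotone semiflows \cite{Hi}, although our evolution of sets is neither continuous nor strongly monotone.

Section \ref{sec:rep} collects basic facts on moving sets and constructs the games. Section \ref{sec:hom} contains the two-scale comparison principle and the homogenization results. Section \ref{sec:large} treats large times and ends with the examples. The viscosity arguments behind Section \ref{sec:pre} are given in Appendix \ref{sec:app}.

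\section{Game-based representation formulas}\label{sec:rep}

We assume (A1)--(A4) from now on. In each argument $\lambda$ stays in a bounded range, and we enlarge $M$ so that it also bounds all forcing terms that occur. For $E\subset\R^n\times\R$ we write $E(t)=\{x:(x,t)\in E\}$. The distance to the empty set is $+\infty$, and $|X|$ is the operator norm.

\subsection{Preliminaries}\label{sec:pre}
Set $G^\pm=G$ for $p\neq0$ and $G^\pm(y,0,X)=\pm M|X|$. Then $G^+$ is upper and $G^-$ is lower semicontinuous. Test functions are of class $C^2$ in $x$ and $C^1$ in $t$. The nonlocal term is treated as in \cite{Sl,KLM}.

\begin{defn}\label{def:sol}
A function $u\in C(\R^n\times[0,\infty))$ is a solution of \eqref{E1} if, for every test function $\phi$,
\[
\phi_t+G^-(x/\ep,\nabla\phi,\ep\nabla^2\phi)+|\nabla\phi|\big[f\big(x,x/\ep,u,\mu_x(\{u(\cdot,t)<u(x,t)\})\big)+\lambda\big]\le0
\]
at each local maximum point $(x,t)$ of $u-\phi$ with $t>0$, and
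\[
\phi_t+G^+(x/\ep,\nabla\phi,\ep\nabla^2\phi)+|\nabla\phi|\big[f\big(x,x/\ep,u,\mu_x(\{u(\cdot,t)\le u(x,t)\})\big)+\lambda\big]\ge0
\]
at each such local minimum point.
\end{defn}

Solutions defined through the semicontinuous envelopes of $G$ satisfy this definition. We mostly work with individual level sets.

\begin{defn}\label{def:flow}
Let $\ep>0$, let $O\subset\R^n\times\R$ be open, and let $|c|\le M$ in $O$. A closed set $E\subset\R^n\times\R$ is a subflow for $c$ in $O$ if
\[
\phi_t+G^+(x/\ep,\nabla\phi,\ep\nabla^2\phi)+c|\nabla\phi|\ge0
\]
at each point of $E\cap O$ where the restriction of a test function $\phi$ to $E$ has a local maximum. A closed set $K$ is a coflow for $c$ in $O$ if
\[
\phi_t+G^-(x/\ep,\nabla\phi,\ep\nabla^2\phi)+c|\nabla\phi|\le0
\]
at each point of $K\cap O$ where $\phi|_K$ has a local minimum.
\end{defn}

Thus a subflow expands at most as fast as the law prescribes, and the complement of a coflow at least as fast.

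\begin{lem}\label{lem:level}
Let $u$ and $v$ solve \eqref{E1} with the driving forces $\lambda$ and $\lambda'$. Then, in $\R^n\times(0,\infty)$, the set $E=\{u\le a\}$ is a subflow for $c_E$ and $K=\{v\ge b\}$ is a coflow for $c_K$, where
\begin{equation}\label{cEcK}
\begin{aligned}
c_E(x,t)&:=f\big(x,x/\ep,a,\mu_x(E(t))\big)+\lambda,\\
c_K(x,t)&:=f\big(x,x/\ep,b,\mu_x(\R^n\setminus K(t))\big)+\lambda'.
\end{aligned}
\end{equation}
\end{lem}

For closed $E$ and $K$, Fatou's lemma shows that $c_E$ is upper and $c_K$ is lower semicontinuous. Recall that the upper limit of a sequence of sets consists of all limits of points chosen from the sets of a subsequence.

\begin{lem}\label{lem:basic}
Fix $\ep>0$. The following statements hold, as do their counterparts for coflows.
\begin{enumerate}[{\rm(a)}]
\item If $E_m$ is a subflow for $c_m$ in $O$ and $c_m$ converges locally uniformly to a continuous $c$, then the upper limit of $E_m$ is a subflow for $c$ in $O$.
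\item If $E$ is a subflow for an upper semicontinuous $c$, then so is $E\cap\{t\le t_1\}$ for every $t_1$.
\item Let $E$ be a subflow in $B_d(x)\times(t_0,t_2)$, let $t_0<t_1<t_2$, and let $x\in E(t_1)$. If $E(t_0)\cap B_d(x)=\emptyset$, then
\[
d\le4M(t_1-t_0)+\sqrt{4M\ep(t_1-t_0)}.
\]
\end{enumerate}
\end{lem}

Lemmas \ref{lem:level} and \ref{lem:basic}(c) give in particular
\begin{equation}\label{bounds}
\min_{|x'-x|\le4Mt}u_0(x')\le\ul u_\lambda(x,y,t)\le\ol u_\lambda(x,y,t)\le\max_{|x'-x|\le4Mt}u_0(x').
\end{equation}
The next result says that an excess of speed opens a definite gap, however small the initial gap is.

\begin{prop}[Gap estimate]\label{prop:gap}
For each $\delta>0$ there is $\rho=\rho(\delta,\omega)>0$ with the following property. Let $\ep=1$. In $\R^n\times(0,2)$, let $E$ be a subflow for an upper semicontinuous $c_1$, and let $K$ be a coflow for a lower semicontinuous $c_2$. Suppose that
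\[
c_2(y,t)\ge c_1(x,t)+\delta-\omega(|x-y|)\quad\text{for all }x,y\in\R^n
\]
at every time $t$ with $E(t)\cap K(t)=\emptyset$. If $\dist(E(0),K(0))>0$, then $\dist(E(t),K(t))>\rho t$ for $0\le t\le1$.
\end{prop}

These three results are proved in Appendix \ref{sec:app}.

\subsection{Reduction to a lattice}
Given $\delta>0$, take $\rho$ from Proposition \ref{prop:gap} and fix $N\in\N$ such that
\[
r:=\sqrt n/N\le\rho/2.
\]
Let $\Gamma=N^{-1}\Z^n$, so that $|y-\pi(y)|\le r/2$ for all $y\in\R^n$.

\begin{prop}[One step backward]\label{prop:step}
There is $\ell\ge1$, depending only on $\delta$, $N$, $G$, $M$ and $\omega$, with the following property. Let $\ep=1$, let $z\in\Gamma$, and let $c=c(x)$ be periodic with modulus of continuity $\omega$. In $B_\ell(z)\times(0,2)$, let $E$ be a subflow for $c$ and let $K$ be a coflow for $c+\delta$. If $z$ is within distance $r$ of both $E(1)$ and $K(1)$, then some $z'\in\Gamma\cap B_\ell(z)$ is within distance $r$ of both $E(0)$ and $K(0)$.
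\end{prop}

\begin{proof}
Suppose that for each $\ell=m\in\N$ there is a counterexample $(z_m,c_m,E_m,K_m)$. We discard the parts of the sets outside $0\le t\le2$. After integer translations and passage to a subsequence, $z_m=z$ is constant, $c_m\to c$ uniformly, and $E_m\to E$, $K_m\to K$ in the sense of Kuratowski. By Lemma \ref{lem:basic}(a), $E$ is a subflow for $c$ and $K$ is a coflow for $c+\delta$ in $\R^n\times(0,2)$. Moreover,
\[
\dist(E(1),K(1))\le2r\le\rho.
\]

Let $x\in E(0)$ and $y\in K(0)$. By Lemma \ref{lem:basic}(c), they are limits of points of $E_m(0)$ and $K_m(0)$. If $|x-y|<r/2$, then $\pi(x)$ is within distance $r$ of both $E_m(0)$ and $K_m(0)$ for large $m$, which we have excluded. Hence $\dist(E(0),K(0))\ge r/2$. This contradicts Proposition \ref{prop:gap}.
\end{proof}

\subsection{The finite game}
In this subsection $f=0$ and $\ep=1$. For $z\in\Gamma$, let $\cA(z)$ be the family of all sets
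\[
A=\{z'\in\Gamma\cap B_\ell(z):\dist(z',E(0))\le r\},
\]
where $E$ is a subflow for $\lambda$ in $\R^n\times(0,2)$ with $\dist(z,E(1))\le r$. The whole space is both a subflow and a coflow. Hence $\cA(z)\ne\emptyset$, and each $A\in\cA(z)$ is nonempty by Proposition \ref{prop:step}. We have thus defined a finite periodic game. Its operator \eqref{game} is the operator $S=S_{\lambda,\delta}$ of Theorem \ref{thm:game}.

\begin{prop}\label{prop:sandwich}
Let $u$ and $v$ solve \eqref{E1} with the driving forces $\lambda$ and $\lambda+\delta$, and let $w:\Gamma\to\R$. Suppose that $|u(x,0)-w(z)|\le C_0$ and $|v(x,0)-w(z)|\le C_0$ whenever $|x-z|\le r$. Then
\[
v(y,k)-C_0\le S^kw(\pi(y))\le u(y,k)+C_0\quad\text{for all }y\in\R^n,\ k\in\N.
\]
\end{prop}

\begin{proof}
Set $u_k(z)=\min_{|x-z|\le r}u(x,k)$ and $v_k(z)=\max_{|x-z|\le r}v(x,k)$. The subflow $\{u(\cdot,k+\cdot)\le u_{k+1}(z)\}$ provides a set $A\in\cA(z)$ on which $u_k\le u_{k+1}(z)$. Hence $Su_k\le u_{k+1}$.

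Next apply Proposition \ref{prop:step} to the coflow $\{v(\cdot,k+\cdot)\ge v_{k+1}(z)\}$. It shows that every $A\in\cA(z)$ contains a point where $v_k\ge v_{k+1}(z)$. Hence $v_{k+1}\le Sv_k$. Since $S$ is monotone and commutes with the addition of constants, the claim follows by induction.
\end{proof}

\section{Homogenization results}\label{sec:hom}

In this section a \emph{family} $\{E^\ep\}$ is a collection of closed subsets of $\R^n\times[0,\infty)$, indexed by a set of positive numbers that accumulates at $0$. Two families need not have the same index set. Definition \ref{def:flow} is always applied to $E^\ep$ with its own $\ep$. The \emph{two-scale upper limit} of the family is the set of all $(x,y,t)$ for which \eqref{seq} holds with some $(x_m,t_m)\in E^{\ep_m}$.

\begin{thm}[Two-scale comparison principle]\label{thm:comparison}
Let $a,b,\lambda,\lambda'\in\R$ and $\delta>0$ satisfy
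\begin{equation}\label{slack}
f(x,y,b,q)+\lambda'\ge f(x,y,a,q)+\lambda+3\delta\quad\text{for all }x,y,q.
\end{equation}
Let $\{E^\ep\}$ and $\{K^\ep\}$ be families of subflows and coflows in $\R^n\times(0,\infty)$ for the forcing terms $c_{E^\ep}$ and $c_{K^\ep}$ given by \eqref{cEcK}. Suppose that $\dist(E^\ep(0),K^{\ep'}(0))\ge d_0>0$ for all $\ep,\ep'$. Then the two-scale upper limits of the two families are disjoint.
\end{thm}

\subsection{Playing two scales against each other}
Fix $\delta$, and let $\Gamma$, $r$, $\ell$ be as in Section \ref{sec:rep}. The lattice splits into $N^n$ classes $i\in\Gamma/\Z^n$. We say that $z\in\Gamma$ is \emph{occupied by $E^\ep$ at time $t$} if $\dist(\ep z,E^\ep(t))\le\ep r$. Let $E_i$ be the set of all limits of $(\ep_mz_m,t_m)$, where $\ep_m\to0$ and $z_m$ is a point of class $i$ occupied by $E^{\ep_m}$ at time $t_m$. This set is closed. We define $K_i$ in the same way.

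\begin{lem}\label{lem:relay}
Let $P=(\bar x,\bar t)$ and $P'=(\bar y,\bar s)$ with $\bar t,\bar s>0$, and let $c$ be periodic with modulus of continuity $\omega$. Suppose that, for small $\ep$, $E^\ep$ is a subflow for $c(x/\ep)$ in a fixed neighborhood of $P$, and $K^\ep$ is a coflow for $c(x/\ep)+\delta$ in a fixed neighborhood of $P'$. Suppose that
\[
\Sigma:=\{i:\ P\in E_i\text{ and }P'\in K_i\}
\]
is nonempty. Let $p,p'\in\R^n$ and $\alpha,\alpha'\in\R$ satisfy, for every $i\in\Sigma$,
\begin{align}
p\cdot(x-\bar x)&\ge\alpha(\bar t-t)-o(|(x,t)-P|)&&\text{for }(x,t)\in E_i,\label{testE}\\
p'\cdot(y-\bar y)&\le\alpha'(\bar s-s)+o(|(y,s)-P'|)&&\text{for }(y,s)\in K_i.\label{testK}
\end{align}
Then $\alpha-\alpha'\le\ell|p-p'|$.
\end{lem}

\begin{proof}
There are finitely many classes. We can therefore choose neighborhoods $O$ of $P$ and $O'$ of $P'$, and restrict to small $\ep$, so that the flow inequalities hold in $O$ and $O'$ and
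\begin{equation}\label{classes}
\begin{aligned}
&\text{if $z$ of class $i$ is occupied by $E^\ep$ at time $t$ and $(\ep z,t)\in O$, then $P\in E_i$;}\\
&\text{if $z$ of class $i$ is occupied by $K^\ep$ at time $s$ and $(\ep z,s)\in O'$, then $P'\in K_i$.}
\end{aligned}
\end{equation}

\emph{Step 1: blocks.} Fix $\eta>0$. Choose $\Delta>0$ so small that the cylinder $\{|x-\bar x|\le2\ell\Delta,\ |t-\bar t|\le2\Delta\}$ lies in $O$, the corresponding cylinder about $P'$ lies in $O'$, and, for all $j\in\Sigma$,
\begin{equation}\label{Delta}
\begin{aligned}
p\cdot(x-\bar x)&>(\alpha-\eta)\Delta&&\text{if }(x,\bar t-\Delta)\in E_j,\ |x-\bar x|\le\ell\Delta,\\
p'\cdot(y-\bar y)&<(\alpha'+\eta)\Delta&&\text{if }(y,\bar s-\Delta)\in K_j,\ |y-\bar y|\le\ell\Delta.
\end{aligned}
\end{equation}
This is possible by \eqref{testE} and \eqref{testK}.

Let $i\in\Sigma$. Take a sequence $(\ep_m,z_m,t_m)$ that witnesses $P\in E_i$, and set $k_m=\lfloor\Delta/\ep_m\rfloor$. For large $m$ the following holds:
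\begin{equation}\label{block}
\begin{gathered}
\text{if $z'$ has its class in $\Sigma$, $|z'-z_m|\le\ell k_m$, and $z'$ is occupied by $E^{\ep_m}$}\\
\text{at time $t_m-\ep_mk_m$, then $p\cdot(z'-z_m)\ge(\alpha-\eta)k_m$.}
\end{gathered}
\end{equation}
Otherwise a limit point of $\ep_mz'$ would violate \eqref{Delta}. We fix one large $m$ and call $(\ep_m,z_m,t_m,k_m)$ the \emph{$E$-block} of $i$. We also require that $k_m\ge1$ and that $O$ contains all $(x,t)$ with $|x-\ep_mz_m|\le\ep_m\ell(k_m+1)$ and $|t-t_m|\le\ep_m(k_m+1)$.

In the same way we fix a \emph{$K$-block} for each $i\in\Sigma$. For it, the conclusion of \eqref{block} reads $p'\cdot(z'-z_m)\le(\alpha'+\eta)k_m$. The scales and lengths of these finitely many blocks are unrelated.

\emph{Step 2: the play.} We construct $w_0,w_1,\ldots\in\Gamma$, all with classes in $\Sigma$, such that $|w_{k+1}-w_k|\le\ell$. At stage $k$ we keep two markers. The $E$-marker is a triple $(\ep,z,t)$ such that $z-w_k\in\Z^n$ and $z$ is occupied by $E^\ep$ at time $t$. The $K$-marker is a triple of the same kind for the other family. We start from any $w_0$ with class in $\Sigma$, and put the markers at the initial triples of the two blocks of this class.

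Given the markers at stage $k$, consider
\[
\big\{(\xi,\tau):\ \big(\ep(\xi+z-w_k),\ t+\ep(\tau-1)\big)\in E^\ep\big\}.
\]
Since $z-w_k\in\Z^n$, this is a subflow of scale $1$ for $c$ in $B_\ell(w_k)\times(0,2)$. Its slice at $\tau=1$ is within distance $r$ of $w_k$. The $K$-marker gives a coflow for $c+\delta$ with the same property. Proposition \ref{prop:step} yields $w_{k+1}\in\Gamma\cap B_\ell(w_k)$ within distance $r$ of both slices at $\tau=0$.

Replace each marker $(\ep,z,t)$ by $(\ep,z+w_{k+1}-w_k,t-\ep)$. The new markers are occupied, and they lie in $O$ and $O'$ respectively. By \eqref{classes}, the class of $w_{k+1}$ belongs to $\Sigma$. If a marker has now made as many moves as the length of its block, we reset it to the initial triple of its block for the class of $w_{k+1}$. The two markers are reset independently. This completes the induction.

\emph{Step 3: the mean displacement.} Summing \eqref{block} over the completed $E$-blocks, and its counterpart over the completed $K$-blocks, we get
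\[
p\cdot(w_k-w_0)\ge(\alpha-\eta)k-C,\qquad p'\cdot(w_k-w_0)\le(\alpha'+\eta)k+C.
\]
The constant $C$ accounts for the unfinished blocks and does not depend on $k$. Since $|w_k-w_0|\le\ell k$, letting $k\to\infty$ gives $\alpha-\alpha'-2\eta\le\ell|p-p'|$. Finally let $\eta\to0$.
\end{proof}

\subsection{The nonlocal term}
For a family $\{E^\ep\}$, set
\[
\theta_E(x,t):=N^{-n}\,\#\{i:(x,t)\in E_i\}.
\]
For a function $\theta$ we write $\mu_x(\theta)=\int J(x,x')\theta(x')\,dx'$. By (A4), the kernels $J(x,\cdot)$ are uniformly integrable and have uniformly small tails.

\begin{lem}\label{lem:measure}
For every $t^*\ge0$,
\[
\limsup_{\ep\to0,\ t\to t^*}\ \sup_{x\in\R^n}\big[\mu_x(E^\ep(t))-\mu_x(\theta_E(\cdot,t^*))\big]\le0.
\]
\end{lem}

\begin{proof}
By the compactness in (A4), it suffices to consider one $x$. Let $C_i$ be the union of the closed cubes of side $1/N$ centered at the points of class $i$. If $x'\in E^\ep(t)$ and $x'/\ep\in C_i$, then the center of the corresponding cube is occupied. Fix $R>0$ and open sets $O_i\supset E_i(t^*)$. By the definition of $E_i$,
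\[
E^\ep(t)\cap B_R\subset\bigcup_i(O_i\cap\ep C_i)
\]
when $\ep$ and $|t-t^*|$ are small. The indicator function of $\ep C_i$ converges weakly-$*$ to $N^{-n}$. Hence $\limsup\mu_x(E^\ep(t)\cap B_R)\le N^{-n}\sum_i\mu_x(O_i)$. We conclude by the outer regularity of $\mu_x$ and by letting $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comparison}]
Suppose that $(x_0,y_0,t_0)$ lies in both upper limits. Then $(x_0,t_0)\in E_i\cap K_i$ for the class $i$ of $\pi(y_0)$.

\emph{Step 1: doubling the variables.} Choose $\eta>0$ with $\omega(3\eta)\le\delta$, and $R>|x_0|$ with $\mu_x(\R^n\setminus B_R)\le\eta$ for all $x$. Let $\zeta\in C^1(\R^n)$ be nonnegative, vanish on $B_R$, tend to $\infty$ at infinity, and satisfy $|\nabla\zeta|\le1/(2\ell)$. For $\sigma>0$, the function
\[
\Psi(x,t,y,s):=\tfrac12|x-y|^2+\tfrac12(t-s)^2+\sigma\big(t+\zeta(x)\big)
\]
attains its minimum $\Psi_0\le\sigma t_0$ on the closed set $\bigcup_iE_i\times K_i$. Every minimizer satisfies $|x-y|,|t-s|\le\sqrt{2\sigma t_0}$. By Lemma \ref{lem:basic}(c), it also satisfies $d_0\le|x-y|+4M(t+s)$. We can therefore fix $\sigma$ so small that every minimizer has
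\begin{equation}\label{minimizer}
t,s>0,\qquad |x-y|+\|J(x,\cdot)-J(y,\cdot)\|_{L^1}<\eta.
\end{equation}
Let $\bar t$ and $\bar s$ be the two times of one minimizer.

\emph{Step 2: ordered nonlocal terms are impossible.} Let $\{\tilde E^\ep\}$, $\{\tilde K^\ep\}$ be families with $\tilde E^\ep\subset E^\ep$ and $\tilde K^\ep\subset K^\ep$. We call this pair \emph{ordered} if there is a function $Q(x)=\mu_x(\theta)$, with $0\le\theta\le1$, such that for small $\ep$:
\begin{itemize}
\item $\tilde E^\ep$ is a subflow for $f(x,x/\ep,a,Q(x)+2\eta)+\lambda$ in a fixed open time interval around $\bar t$;
\item $\tilde K^\ep$ is a coflow for $f(x,x/\ep,b,Q(x)-2\eta)+\lambda'$ in a fixed open time interval around $\bar s$.
\end{itemize}
We claim that, for an ordered pair,
\begin{equation}\label{claim}
\Psi(x,\bar t,y,\bar s)>\Psi_0\quad\text{for all $i$ and all }x\in\tilde E_i(\bar t),\ y\in\tilde K_i(\bar s).
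\end{equation}
Suppose that this fails at $(\bar x,\bar y)$. Then $(\bar x,\bar t,\bar y,\bar s)$ is a minimizer of $\Psi$. Set
\[
c(\xi):=f(\bar x,\xi,a,Q(\bar x))+\lambda+\delta.
\]
By \eqref{minimizer}, we have $|x-\bar x|+|Q(x)-Q(\bar x)|<\eta$ for $x$ near $\bar x$ and for $x$ near $\bar y$. By (A3) and \eqref{slack}, $\tilde E^\ep$ is thus a subflow for $c(x/\ep)$ near $(\bar x,\bar t)$, and $\tilde K^\ep$ is a coflow for $c(x/\ep)+\delta$ near $(\bar y,\bar s)$.

Let $i$ be any class with $(\bar x,\bar t)\in\tilde E_i$ and $(\bar y,\bar s)\in\tilde K_i$. Varying one point at a time in $\Psi$, we obtain \eqref{testE} and \eqref{testK} with
\[
p=\bar x-\bar y+\sigma\nabla\zeta(\bar x),\qquad\alpha=\bar t-\bar s+\sigma,\qquad p'=\bar x-\bar y,\qquad\alpha'=\bar t-\bar s.
\]
Lemma \ref{lem:relay} gives $\sigma\le\ell\sigma|\nabla\zeta(\bar x)|\le\sigma/2$. This contradiction proves \eqref{claim}.

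The original pair $\{E^\ep\}$, $\{K^\ep\}$ violates \eqref{claim}. It remains to show that this pair is ordered.

\emph{Step 3: stopping, when $\bar t-\bar s+\sigma>0$.} There is $t_1\in(0,\bar t)$ such that, for $t_1\le t<\bar t$ and $x\in B_R$,
\[
\Psi(x,t,x,\bar s)=\tfrac12(t-\bar s)^2+\sigma t<\tfrac12(\bar t-\bar s)^2+\sigma\bar t\le\Psi_0.
\]
Therefore
\begin{equation}\label{before}
E_i(t)\cap K_i(\bar s)\cap B_R=\emptyset\quad\text{for all $i$ and }t_1\le t<\bar t.
\end{equation}
Let $Q(x)=\mu_x(1-\theta_K(\cdot,\bar s))$. By Lemma \ref{lem:measure}, $\mu_x(\R^n\setminus K^\ep(s))\ge Q(x)-2\eta$ for all $x$ when $\ep$ and $|s-\bar s|$ are small. So $\{K^\ep\}$ satisfies the second condition of Step 2.

Define
\[
g_\ep(t):=\sup_x\big[\mu_x(E^\ep(t))-Q(x)\big],\qquad t_\ep:=\inf\{t\ge t_1:g_\ep(t)\ge2\eta\},
\]
and let $\tilde E^\ep:=E^\ep\cap\{t\le t_\ep\}$. The function $g_\ep$ is upper semicontinuous by (A4) and the closedness of $E^\ep$. Hence $g_\ep(t_\ep)\ge2\eta$ if $t_\ep<\infty$.

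For $t'<t_\ep$, Lemma \ref{lem:basic}(b) shows that $E^\ep\cap\{t\le t'\}$ is a subflow for $f(x,x/\ep,a,Q(x)+2\eta)+\lambda$ in $\{t>t_1\}$. By Lemma \ref{lem:basic}(c), the upper limit of these sets as $t'\uparrow t_\ep$ is $\tilde E^\ep$. By Lemma \ref{lem:basic}(a), $\tilde E^\ep$ is a subflow for the same forcing. Thus the pair $\{\tilde E^\ep\}$, $\{K^\ep\}$ is ordered.

Since $\Psi(x,\bar t,x,\bar s)\le\Psi_0$ for $x\in B_R$, \eqref{claim} shows that $\tilde E_i(\bar t)\cap K_i(\bar s)\cap B_R=\emptyset$ for all $i$. Together with \eqref{before}, this gives $\theta_{\tilde E}(\cdot,t)\le1-\theta_K(\cdot,\bar s)$ in $B_R$ for $t_1\le t\le\bar t$. Consequently
\[
\mu_x(\theta_{\tilde E}(\cdot,t))\le Q(x)+\eta\quad\text{for all $x$ and }t_1\le t\le\bar t.
\]
Suppose that $t_\ep\to t^*\in[t_1,\bar t]$ along some sequence $\ep\to0$. Lemma \ref{lem:measure}, applied to $\{\tilde E^\ep\}$, then gives $\limsup g_\ep(t_\ep)\le\eta$, which is false. Hence $\liminf_{\ep\to0}t_\ep>\bar t$. For small $\ep$, the sets $\tilde E^\ep$ and $E^\ep$ thus coincide in a fixed time interval around $\bar t$, and the original pair is ordered.

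\emph{Step 4: the remaining case.} If $\bar t-\bar s+\sigma\le0$, then $\bar s>\bar t$. Hence $\Psi(x,\bar t,x,s)<\Psi_0$ for $x\in B_R$ and $\bar t\le s<\bar s$. It follows that $E_i(\bar t)\cap K_i(s)\cap B_R=\emptyset$ for these $s$. We now take $Q(x)=\mu_x(\theta_E(\cdot,\bar t))$ and stop $K^\ep$ at the first time $s\ge\bar t$ with
\[
\sup_x\big[Q(x)-\mu_x(\R^n\setminus K^\ep(s))\big]\ge2\eta.
\]
The argument of Step 3, with the two families exchanged, shows again that the original pair is ordered.
\end{proof}

\subsection{Proofs of the homogenization theorems}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\lambda<\lambda'$, and suppose that $\ul u_\lambda<a<b<\ol u_{\lambda'}$ at some $(x,y,t)$. Choose sequences of solutions $u^\ep$ and $v^\ep$ that realize the two limits. Then $(x,y,t)$ lies in the two-scale upper limits of both $\{u^\ep\le a\}$ and $\{v^\ep\ge b\}$. The initial sets are at positive distance, because $u_0$ is uniformly continuous, and \eqref{slack} holds with $3\delta=\lambda'-\lambda$. This contradicts Theorem \ref{thm:comparison} and proves \eqref{order}.

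Under \eqref{strict}, condition \eqref{slack} holds with $\lambda'=\lambda$ and some $\delta>0$. The same argument then gives $\ol u_\lambda=\ul u_\lambda$. Continuity and locally uniform convergence follow from the definition of these limits. This proves (b).

By \eqref{order}, the Borel sets
\begin{equation}\label{gaps}
\Big\{(x,y,t,h):\ \sup_{\delta>0}\ul u_{\lambda+\delta}(x,y,t)<h<\ol u_\lambda(x,y,t)\Big\},\qquad\lambda\in\R,
\end{equation}
are pairwise disjoint. All but countably many of them are therefore null sets. Since $\ul u_{\lambda+\delta}\le\ul u_\lambda\le\ol u_\lambda$, we get $\ul u_\lambda=\ol u_\lambda$ almost everywhere for the corresponding $\lambda$.

Suppose that this equality holds, and fix a compact set $D\subset\R^n\times[0,\infty)$. By \eqref{bounds} and semicontinuity, there are continuous functions $g_1<\ul u_\lambda$ and $g_2>\ol u_\lambda$ on $D\times\T^n$ such that $\int(g_2-g_1)$ is as small as we wish. For small $\ep$, both $u^\ep(x,t)$ and $U(x,x/\ep,t)$ lie between $g_1(x,x/\ep,t)$ and $g_2(x,x/\ep,t)$ on $D$. Since $g_j(x,x/\ep,t)$ converges weakly to $\int_{\T^n}g_j\,dy$, we obtain \eqref{conv} and the weak convergence.

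Finally, call $\lambda$ bad if $\ul u_\lambda=\ol u_\lambda$ fails on a set of positive measure for some $u_0$ that tends to $+\infty$. There are then rational numbers $a<b$ such that $Z_\lambda=\{\ul u_\lambda<a,\ \ol u_\lambda>b\}$ has positive measure. There is also a finite union $O$ of open balls with rational centers and radii such that $\{u_0\le a\}\subset O\subset\{u_0<b\}$. If two bad values $\lambda<\lambda'$ share the triple $(a,b,O)$, then Theorem \ref{thm:comparison} gives $Z_\lambda\cap Z_{\lambda'}=\emptyset$, even if their initial data differ. Each of the countably many triples thus accounts for at most countably many bad values.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:game}{\rm(a)}]
Let $t>0$ and $\ep=t/k$, and choose $\xi_\ep\in\ep\Z^n$ with $\xi_\ep\to x$. Let $u^\ep$ and $v^\ep$ be solutions for $\lambda$ and $\lambda+\delta$. We apply Proposition \ref{prop:sandwich} to $u^\ep(\xi_\ep+\ep\,\cdot,\ep\,\cdot)$, $v^\ep(\xi_\ep+\ep\,\cdot,\ep\,\cdot)$ and $w=u_0(x+\ep\,\cdot)$. The constant $C_0$ tends to $0$ as $k\to\infty$, so
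\[
\ul u_{\lambda+\delta}(x,y,t)\le\limsup_{k\to\infty}S_{\lambda,\delta}^k\big[u_0(x+\tfrac tk\,\cdot\,)\big](\pi(y))\le\ol u_\lambda(x,y,t).
\]
If the set \eqref{gaps} is null, the left side increases to the right side almost everywhere as $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trap}]
We first show that level sets in the fast variable are stationary. Let $t>0$ and $E=\{y\in\R^n:\ul u_\lambda(x,y,t)\le h\}$. Given $y_0\in E$, choose a sequence that realizes $\ul u_\lambda(x,y_0,t)$, and $k_m\in\Z^n$ with $x_m/\ep_m-k_m\to y_0$. By Lemmas \ref{lem:level} and \ref{lem:basic}(a), the upper limit of the sets
\[
\big\{(y,s):\ u^{\ep_m}(\ep_m(y+k_m),t_m+\ep_ms)\le u^{\ep_m}(x_m,t_m)\big\}
\]
is a subflow of scale $1$ for $\lambda$. It contains $(y_0,0)$ and is contained in $E\times\R$. It follows that $E\times\R$ is a subflow for $\lambda$. Likewise $\{\ol u_{\lambda'}(x,\cdot,t)\ge h\}\times\R$ is a coflow for $\lambda'$, and hence for every $\lambda\le\lambda'$.

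Now let $\lambda$ range over a bounded interval. Suppose that $\lambda$ is non-trapping and that locally uniform convergence fails. Then there are a point $P_\lambda=(x,t)$ and rational numbers $a<b$ with
\[
\min_y\ul u_\lambda(x,y,t)<a<b<\max_y\ol u_\lambda(x,y,t).
\]
By \eqref{bounds} we have $t>0$. Let $d=\dist(\{u_0\le a\},\{u_0\ge b\})>0$. Let $\lambda'>\lambda$ be another such value with the same $a,b$ and with $P_{\lambda'}=(x',t')$. We claim that
\begin{equation}\label{separated}
|x-x'|+4M|t-t'|\ge d/2.
\end{equation}

Suppose not. Translate the solutions for $\lambda'$ by vectors in $\ep\Z^n$ so that $x'$ moves to $x$ in the limit. Restart at time $|t-t'|$ the solutions that belong to the later of the two times. Since $f=0$, we still have solutions. By Lemma \ref{lem:basic}(c), their initial sets at the levels $a$ and $b$ are at distance at least $d/4$ for small $\ep$. By Theorem \ref{thm:comparison}, no $y$ satisfies both $\ul u_\lambda(x,y,t)<a$ and $\ol u_{\lambda'}(x',y,t')>b$. The minimum set of $\ul u_\lambda(x,\cdot,t)$ and the maximum set of $\ol u_{\lambda'}(x',\cdot,t')$ are therefore disjoint. By the first paragraph $\lambda$ is trapping, a contradiction.

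By \eqref{separated}, each pair $(a,b)$ accounts for at most countably many $\lambda$.
\end{proof}

\section{Large-time asymptotics}\label{sec:large}

Unless stated otherwise, $\ep=1$ in this section.

\subsection{Effective speeds}
We use the theorem of Ehrenfeucht and Mycielski \cite{EM}. It concerns two players who move alternately along the edges of a finite weighted directed graph without dead ends. For each starting vertex there are a number $\chi$ and positional strategies by which one player keeps the long-run mean weight at most $\chi$, and the other keeps it at least $\chi$. By removing cycles from a play, it follows that the value of the game with $k$ moves is $k\chi+O(1)$.

\begin{proof}[Proof of Theorem \ref{thm:game}{\rm(b)}]
Modulo $\Z^n$, the game \eqref{game} has finitely many positions $z$ and $(z,A)$. Give the move from $(z,A)$ to $z'$ the weight $p\cdot(z'-z)$, and give the other moves the weight $0$. The theorem above shows that
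\[
\chi_{\lambda,\delta}(y):=\lim_{k\to\infty}\tfrac1kS^k_{\lambda,\delta}u_0(\pi(y))
\]
exists. By Lemma \ref{lem:basic}(c), $u_\lambda(\cdot,\tau)-u_0$ is bounded uniformly for $0\le\tau\le1$. We may therefore apply Proposition \ref{prop:sandwich} from each such initial time. With $L_\lambda(y)=\limsup_{t\to\infty}u_\lambda(y,t)/t$, this gives
\[
L_{\lambda+\delta}(y)\le\chi_{\lambda,\delta}(y)\le\liminf_{t\to\infty}\frac{u_\lambda(y,t)}t\le L_\lambda(y).
\]
In particular $L_\lambda$ is nonincreasing in $\lambda$. The sets $\{(y,h):\sup_{\delta>0}L_{\lambda+\delta}(y)<h<L_\lambda(y)\}$ are pairwise disjoint, so all but countably many are null. For the corresponding $\lambda$ and almost every $y$, all terms above have the same limit as $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:HJ}]
The function $G(y,p,p_{n+1})=|p_{n+1}|H(y,p/|p_{n+1}|)$ extends continuously to $p_{n+1}=0$, and it satisfies (A1) and (A2) in $\R^{n+1}$. For every $\ep$, the function $w(x,t)-x_{n+1}$ solves \eqref{E1} with this $G$ and $f=0$. Apply Theorems \ref{thm:main}(a) and \ref{thm:game}(b).
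\end{proof}

\subsection{Convergence on the torus}
The comparison principle orders two fronts at equal times. We show that, with an excess of speed, they are eventually ordered at all pairs of times.

\begin{prop}\label{prop:alltimes}
In the setting of Theorem \ref{thm:large}, assume \eqref{slack}. Let $u$ and $v$ be periodic solutions for $\lambda$ and $\lambda'$, and set $E=\{u\le a\}$, $K=\{v\ge b\}$. If $E(0)\cap K(0)=\emptyset$, then
\[
\dist(E(s),K(t))>\rho\quad\text{for all }s,t\ge T,
\]
where $\rho,T>0$ do not depend on the initial data.
\end{prop}

\begin{proof}
Enlarge $\omega$ so that it is a modulus of continuity for all functions $x\mapsto f(x,x,h,\mu_x(A))$. Disjoint closed periodic sets are at positive distance, and the equation is autonomous. Applying Proposition \ref{prop:gap} repeatedly, we see that $E(s)\cap K(t)=\emptyset$ implies
\begin{equation}\label{forward}
E(s+\theta)\cap K(t+\theta)=\emptyset\ \text{ for all }\theta\ge0,\qquad\dist(E(s+1),K(t+1))>\rho.
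\end{equation}
Choose $\tau>0$ with $4M\tau+\sqrt{4M\tau}\le\rho$. By Lemma \ref{lem:basic}(c), we then also have
\begin{equation}\label{shift}
E(s+1+\theta)\cap K(t+1)=\emptyset\quad\text{for }0\le\theta\le\tau.
\end{equation}

For $k=0,1,\ldots$, let
\[
\beta_k:=\inf\{s\ge k:E(s)\cap K(k)\ne\emptyset\}.
\]
The infimum is attained when it is finite, and $\beta_k>k$ by \eqref{forward}. By \eqref{shift} we have $\beta_{k+1}\ge\beta_k+1+\tau$, and so $\beta_k>k+k\tau$. Choose $L\in\N$ such that $\T^n$ does not contain $L$ points at mutual distances greater than $\rho$. Fix an integer $k_0\ge L/\tau$, and set $k_1=k_0+L$.

Suppose that $\beta_{k_1}<\infty$. For $k_0\le k\le k_1$, pick $x_k\in E(\beta_k)\cap K(k)$. If $k_0\le k<k'\le k_1$, then
\[
k'-1\le\beta_k-1<\beta_{k'-1}.
\]
Hence $E(\beta_k-1)\cap K(k'-1)=\emptyset$, and \eqref{forward} gives $\dist(E(\beta_k),K(k'))>\rho$. The points $x_k$ are thus at mutual distances greater than $\rho$ in $\T^n$, contrary to the choice of $L$.

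Therefore $E(s)\cap K(k_1)=\emptyset$ for all $s\ge k_1$. By \eqref{forward}, the assertion holds for $s\ge t\ge k_1+1$. Exchanging the roles of $E$ and $K$ gives the case $t\ge s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
Let $\ol u(x)$ and $\ul u(x)$ be the upper and lower limits of $u(x',t)$ as $(x',t)\to(x,\infty)$. They lie between $\min u_0$ and $\max u_0$ by Lemma \ref{lem:basic}(c). Under \eqref{strict}, Proposition \ref{prop:alltimes} applies with $v=u$ and any $a<b$. Hence $\ol u=\ul u$, and the convergence is uniform.

In general, let $\Lambda'$ be the set of those $\lambda$ for which some periodic solution has $\ul u<\ol u$ on a set of positive measure. For $\lambda\in\Lambda'$, choose such a solution and rational numbers $a<b$ such that $Z_\lambda=\{\ul u<a,\ \ol u>b\}$ has positive measure. Choose also a finite union $O\subset\T^n$ of rational open balls with $\{u_0\le a\}\subset O\subset\{u_0<b\}$. If $\lambda<\lambda'$ share the triple $(a,b,O)$, then $Z_\lambda\cap Z_{\lambda'}=\emptyset$ by Proposition \ref{prop:alltimes}. Hence $\Lambda'$ is countable.
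\end{proof}

\subsection{Examples}
We end with two examples, both with $f=0$. The first is of the type studied in \cite{CLS}.

\begin{ex}\label{ex:laminar}
Let $n=2$, $G(y,p)=\sin(2\pi y_1)|p|$, $|\lambda|<1$ and $u_0(x)=x_2$. Put $c(y)=\lambda+\sin(2\pi y_1)$. A path with speed at most $|c|$ cannot leave a strip in which $c\neq0$. By the classical control formula, $u(y,t)$ is the minimum of $u_0$ over the points reachable from $y$ in time $t$ if $c(y)>0$. It is the maximum over these points if $c(y)<0$. Therefore
\[
U(x,y,t)=\begin{cases}x_2-(\lambda+1)t&\text{if }c(y)>0,\\ x_2-(\lambda-1)t&\text{if }c(y)<0.\end{cases}
\]
So for a whole interval of $\lambda$ the limit depends on $y$, and $\ul u_\lambda<\ol u_\lambda$ on a nonempty null set.
\end{ex}

\begin{ex}\label{ex:exceptional}
Let $n=3$, $\lambda=0$ and $G(y,p)=-b(y)\cdot p$, with the real analytic periodic field
\[
b(y)=\Big(-\frac{\sin^2(\pi y_1)}\pi,\ \sin(\pi y_1)\cos(\pi y_1),\ \cos(2\pi y_2)\Big).
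\]
Then $u^\ep(x,t)=u_0(\ep Y(t/\ep,x/\ep))$, where $Y(s,y)$ is the flow of $b$. For $y_1\notin\Z$ we have $\cot(\pi Y_1)=s+\cot(\pi y_1)$. Two integrations give, as $s\to\infty$,
\[
Y_2=\log s+C(y)+o(1),\qquad\frac{Y_3}s=\frac{\cos(2\pi\log s+\vartheta(y))}{\sqrt{1+4\pi^2}}+o(1),
\]
with constants $C(y)$ and $\vartheta(y)$. For $u_0(x)=x_3$ it follows that
\[
\ol u_0(x,y,t)-\ul u_0(x,y,t)\ge\frac{2t}{\sqrt{1+4\pi^2}},
\]
and the front speed does not exist at any such $y$. For $u_0(x)=\cos(2\pi x_2)$, the solution $u(y,t)$ has no limit as $t\to\infty$. Thus $\lambda=0$ is exceptional in Theorems \ref{thm:main}(a), \ref{thm:game}(b) and \ref{thm:large}.
\end{ex}

\appendix

\section{Proofs of the preliminary results}\label{sec:app}

We treat subflows. Coflows are subflows for the operator $-G(y,-p,-X)$ and the forcing $-c$. As usual, maxima of test functions may be assumed to be strict.

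\begin{proof}[Proof of Lemma \ref{lem:level}]
Let $\phi|_E$ have a strict local maximum $0$ at $P=(x,t)$, with $t>0$. Set $\psi_k(h)=e^{k(h-a)}/k$, and let $P_k=(x_k,t_k)$ minimize $\psi_k(u)-\phi$ on a small closed ball about $P$. The minimum is at most $1/k$. Hence $\limsup u(P_k)\le a$ and $\liminf\phi(P_k)\ge0$, so that $P_k\to P$.

For a suitable constant $C_k$, the function $\psi_k^{-1}(\phi+C_k)$ touches $u$ from below at $P_k$. We use the geometric property in (A1) if $\nabla\phi(P_k)\neq0$, and the homogeneity of $M|X|$ otherwise. In both cases we obtain at $P_k$
\[
\phi_t+G^+(x_k/\ep,\nabla\phi,\ep\nabla^2\phi)+|\nabla\phi|\big[f(x_k,x_k/\ep,u(P_k),q_k)+\lambda\big]\ge0,
\]
where $q_k=\mu_{x_k}(\{u(\cdot,t_k)\le u(P_k)\})$. By (A4) and Fatou's lemma, $\limsup q_k\le\mu_x(E(t))$. We conclude by letting $k\to\infty$ and using (A3). The proof for $K$ is symmetric.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:basic}]
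(a) A strict local maximum point of $\phi$ on the upper limit is, along a subsequence, a limit of local maximum points of $\phi|_{E_m}$. The inequality passes to the limit because $G^+$ is upper semicontinuous.

(b) A strict local maximum point of $\phi$ on $E\cap\{t\le t_1\}$ is the limit, as $k\to\infty$, of local maximum points of $\phi-k(t-t_1)_+^2$ on $E$. The penalty has a nonnegative time derivative, so the inequality for $\phi$ holds at these points. It passes to the limit by upper semicontinuity.

(c) Let $L>4M(d+\ep)$ and $\phi(x',t)=d^2-|x'-x|^2-L(t-t_0)$. Suppose that $\phi(x,t_1)>0$. Then the maximum of $\phi$ on $E\cap\{t_0\le t\le t_1\}$ is attained at a point with $|x'-x|<d$ and $t>t_0$. Part (b), with $c=M$, gives $-L+M(2d+2\ep)+2Md\ge0$, which is false. Hence $d^2\le4M(d+\ep)(t_1-t_0)$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gap}]
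Choose $0<\rho<\delta/2$ with $\omega(2\rho)\le\delta/4$. Let $d(t)=\dist(E(t),K(t))$ and $0<\rho_0<\min\{d(0),\rho\}$. Suppose that $d(t)<\rho_0+\rho t$ for some $t\in[0,1]$. By Lemma \ref{lem:basic}(c), $d(t)\ge d(s)-C\sqrt{t-s}$ for $0\le s<t\le1$. Taking $t'$ close to the infimum of the offending times, we can thus arrange that
\[
d(t')<\rho_0+\rho t',\qquad d\ge\rho_0/2\ \text{ on }[0,t'].
\]

Write $\langle x\rangle=\sqrt{1+|x|^2}$. For small $\gamma>0$, the set of $(x,y,t)$ with
\[
0\le t\le t',\qquad x\in E(t),\qquad y\in K(t),\qquad|x-y|+\gamma\langle x\rangle\le\rho_0+\rho t
\]
is compact and nonempty. Let $(\bar x,\bar y,\bar t)$ be a point of this set with the smallest time. Then $\bar t>0$. At time $\bar t$ the last inequality cannot be strict for any pair $(x,y)$, since by Lemma \ref{lem:basic}(c) it would then also hold at an earlier time. Replace $E$ and $K$ by their parts in $\{t\le\bar t\}$, using Lemma \ref{lem:basic}(b). Then
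\[
\big(\mathbf 1_E(x,t)-\gamma\langle x\rangle\big)+\mathbf 1_K(y,t)-\big(|x-y|-\rho t\big)
\]
has a local maximum at $(\bar x,\bar y,\bar t)$, and $\rho_0/2\le|\bar x-\bar y|\le2\rho$.

We apply the parabolic theorem on sums \cite[Theorem 8.3]{CIL}. It requires the time components of the superjets to be bounded above whenever the spatial components are bounded. This holds here. Indeed, at a point of $E$, a superjet $(a,p,X)$ of $\mathbf 1_E$ satisfies $a\le G^+(x,-p,-X)+c_1|p|$. At a point of $K$, a superjet of $\mathbf 1_K$ satisfies $a\le-G^-(y,p,X)-c_2|p|$. Outside these closed sets the time component is $0$.

Let $\nu=(\bar y-\bar x)/|\bar y-\bar x|$. The theorem, with parameter $|\bar x-\bar y|$, gives limiting superjets $(a_1,-\nu,-X)$ of $\mathbf 1_E-\gamma\langle\cdot\rangle$ at $(\bar x,\bar t)$ and $(a_2,\nu,Y)$ of $\mathbf 1_K$ at $(\bar y,\bar t)$. They satisfy $a_1+a_2=-\rho$, $|X|,|Y|\le C/\rho_0$, and \eqref{matrix} for the pair $(\bar x,\bar y)$.

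By periodicity, $G$ is uniformly continuous when $|p|$ is near $1$ and $X$ is bounded. Using the semicontinuity of $c_1$ and $c_2$, we get, as $\gamma\to0$,
\[
a_1\le G(\bar x,\nu,X)+c_1(\bar x,\bar t)+o(1),\qquad a_2\le-G(\bar y,\nu,Y)-c_2(\bar y,\bar t).
\]
Since $E(\bar t)\cap K(\bar t)=\emptyset$, the hypothesis on $c_1$ and $c_2$ applies at time $\bar t$. Adding the two inequalities and using (A2), we find
\[
-\rho\le2\omega(2\rho)-\delta+o(1)\le-\delta/2+o(1).
\]
This contradicts $\rho<\delta/2$. Hence $d(t)\ge\rho_0+\rho t$ on $[0,1]$.
\end{proof}

\end{document}
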